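# Which measure do the form factors induce on the Jacobian?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smirnov proposed that the classical limit of the $SU(2)$ Thirring form factors, evaluated on a finite-gap solution, is a determinant of second derivatives of $\log\theta$. This determinant is the measure induced by mapping the Jacobian into projective space. We compute the limit exactly, in every genus and for every $SU(N)$. The proposed formula is true in genus 1 and 2 and false for every hyperelliptic curve of genus $g\ge3$: the ratio of its two sides tends to $g!/2^{g-1}$ on the theta divisor. In all cases it becomes true after an explicit total derivative is added. The reason is a form of Borchardt's identity valid on every compact Riemann surface.

## Introduction

In [1] Smirnov described the classical limit of the $SU(2)$ Thirring form factors by a solution $f$ of the level zero Knizhnik–Zamolodchikov (KZ) equations. He expressed its components through theta constants of a hyperelliptic curve. In [2] he contracted $f$ with the kernel vectors $\psi_j$ of a finite-gap Lax matrix at the branch points, and conjectured ([2], formula (8)) that the result is
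$$P(\psi(x))=\mathrm{Const}\cdot\det\Bigl[\sum_k\Omega_{ik}\,\partial_k\partial_j\log\theta(e)+2\pi i\,\delta_{ij}\Bigr],\qquad e=2x. \tag{1}$$
The derivatives are taken in the argument of $\theta$. The main conclusion of [2], that local operators become the measure induced by the Lefschetz map, rests on (1). The evidence for (1) was modular covariance and agreement at the even nonsingular half-periods.

Nakayashiki [3] extended the theta formula of [1] to $sl_N$ and $Z_N$ curves, and related its integrand to Szegő kernels. His formula also concerns only finitely many points of the Jacobian. The level zero integrals were studied further in [4], and the cohomology of affine Jacobians and its relation to KZ in [5,6]. To our knowledge, (1) has been neither proved nor refuted.

We settle (1) and find the formula that replaces it.

* For every $N$ we compute the contraction on the whole Jacobian. It is a determinant of second derivatives of $\log\theta$ plus an explicit total derivative (Theorem 3). This follows from an identity on arbitrary curves (Theorem 2).
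* Formula (1) holds if and only if $g\le2$. In every genus the true measure is cohomologous to Smirnov's, and so has the same total mass (Theorem 4).
* We determine all cases, for all $N$, in which the total derivative vanishes (Theorem 5).

The identification of the KZ solutions with limits of form factors is taken from [1,3]. The classical facts we use are listed in the Appendix.

## 1. The solutions of KZ on product vectors

Fix $N,m\ge2$ and put $n=Nm$, $L=(N-1)m-1$. For distinct complex numbers $\lambda_1,\dots,\lambda_n$ let
$$p(t)=\prod_j(t-\lambda_j),\qquad \Delta=\prod_{i<j}(\lambda_i-\lambda_j).$$
The curve $\Sigma:\ s^N=p(t)$ has genus $g=(N-1)(n-2)/2$, branch points $Q_j$, and points $\infty_1,\dots,\infty_N$ over $t=\infty$. The level zero equations for $f\in(\mathbb C^N)^{\otimes n}$ are
$$N\frac{\partial f}{\partial\lambda_i}=\sum_{j\ne i}\frac{(ij)-1/N}{\lambda_i-\lambda_j}\,f ,$$
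where $(ij)$ permutes two tensor factors.

Let $\Lambda=(\Lambda_1,\dots,\Lambda_N)$ be a partition of $\{1,\dots,n\}$ into blocks of size $m$. Write $r(j)$ for the block containing $j$, and $p_r(t)=\prod_{j\in\Lambda_r}(t-\lambda_j)$. The partition labels the basis tensor $v_{r(1)}\otimes\dots\otimes v_{r(n)}$. By [3, Theorem 1], any cycles $\gamma_1,\dots,\gamma_L$ on $\Sigma$ give a singlet solution $f_\gamma$ with components
$$f_\Lambda=K\,\frac{\Delta}{\prod_{r(i)<r(j)}(\lambda_i-\lambda_j)}\ \det\left[\int_{\gamma_a}\frac{p_{r(b)}(t)}{p'_{r(b)}(\lambda_b)\,(t-\lambda_b)^2}\,\frac{dt}{s}\right]_{a,b\le L}, \tag{2}$$
$$K=\Delta^{\frac{N-1}{N^2}-1}\,\frac{\prod_{b\le L}p'(\lambda_b)}{\prod_{a<b\le L}(\lambda_a-\lambda_b)} .$$
All other components vanish. For $N=2$ these are the solutions of [1,2]. We take the cycles to avoid the points $Q_j$ and $\infty_r$.

We need the contraction $f_\gamma(\psi)=\sum_\Lambda f_\Lambda\prod_j\psi_j^{r(j)}$ with vectors $\psi_1,\dots,\psi_n\in\mathbb C^N$. For $v\in\mathbb C^N$ let $W(t,v)$ be the column with the $n$ entries $t^kv^r$, ordered by $r=1,\dots,N$ and then by $k=m-1,\dots,0$. Put
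$$D(\psi)=\det\bigl[W(\lambda_1,\psi_1),\dots,W(\lambda_n,\psi_n)\bigr].$$
If $D(\psi)\neq0$, there are unique rows $u_i(t)$ of polynomials of degree less than $m$ such that $u_i(\lambda_j)\psi_j=\delta_{ij}$. Define
$$w_{ij}(t)=\frac{u_i(t)\psi_j}{t-\lambda_j},\qquad G^a_{ij}=\int_{\gamma_a}w_{ij}(t)\,\frac{dt}{s}.$$
For $i\ne j$, $w_{ij}$ is a polynomial of degree at most $m-2$.

**Proposition 1.** *If $D(\psi)\ne0$, then*
$$f_\gamma(\psi)=K\,D(\psi)\sum_{\alpha,\tau\in S_L}\operatorname{sgn}(\alpha\tau)\prod_{b=1}^L G^{\alpha(b)}_{\tau(b),\,b}. \tag{3}$$

*Proof.* The number $u_i(t)v$ is the $i$-th coordinate of $W(t,v)$ in the basis $W(\lambda_j,\psi_j)$. By Cramer's rule,
$$D(\psi)\det[u_i(t_b)\psi_b]_{i,b\le L}$$
is the determinant $D(\psi)$ with $\lambda_1,\dots,\lambda_L$ replaced by $t_1,\dots,t_L$. Hence the right side of (3) extends to a multilinear function of $\psi_1,\dots,\psi_n$, and it suffices to take $\psi_j=v_{r(j)}$.

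If some $v_r$ occurs more than $m$ times, both sides vanish. Otherwise the Vandermonde formula gives
$$D(\psi)=\Delta\Big/\prod_{r(i)<r(j)}(\lambda_i-\lambda_j).$$
Also $w_{ij}=0$ if $r(i)\ne r(j)$, while
$$w_{ij}=\frac{p_r(t)}{p_r'(\lambda_i)(t-\lambda_i)(t-\lambda_j)}\quad\text{if } r(i)=r(j)=r.$$
So the terms with $\tau=1$ give (2).

For fixed $\tau$, the sum over $\alpha$ is the value of
$$w_{\tau(1),1}\wedge\dots\wedge w_{\tau(L),L} \tag{4}$$
on the cycles. If $\tau\neq1$ does not preserve the blocks, one factor is zero. If it does, take a nontrivial cycle of $\tau$. Its factors are multiples of $h_{\tau(b)}-h_b$, where $h_b=p_r/(t-\lambda_b)$. These differences add up to zero, so (4) vanishes again. ∎

## 2. Restriction to finite-gap solutions

Let $J$ be the Jacobian of $\Sigma$ and $\Theta$ its theta divisor. For $e\notin\Theta$ let $S(X,Y)$ be the Szegő kernel (Appendix, item 1). Values at $\infty_r$ and $Q_j$ are taken in the local parameters $1/t$ and $s$ respectively.

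We recall the standard construction of the Lax matrix. Form the column $\psi(Y)=(S(\infty_r,Y))_r$ and the row $\phi(X)=(S(X,\infty_r))_r$. The residue theorem for the differential $t(Z)S(X,Z)S(Z,Y)$ gives
$$\phi(X)\psi(Y)=\bigl(t(X)-t(Y)\bigr)S(X,Y). \tag{5}$$
So, as $P$ runs over the $N$ points above a general $t$, the matrices $\psi(P)\phi(P)/dt$ are complementary projectors. Put
$$M(t)=\sum_{P\mapsto t}s(P)\,\frac{\psi(P)\phi(P)}{dt}.$$
This matrix is regular at finite $t$, because the trace of a holomorphic differential is holomorphic. At $\infty_r$ the projector tends to the $r$-th diagonal matrix unit. Hence $M$ is a polynomial of degree $m$, with diagonal leading coefficient and characteristic polynomial $s^N-p(t)$.

Write $\psi_j=\psi(Q_j)$ and $\phi_j=\phi(Q_j)$. Replacing $s$ by $1/s$ in the definition of $M$ and taking residues gives
$$M(t)^{-1}=\sum_j\frac{\psi_j\phi_j}{t-\lambda_j}. \tag{6}$$
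Therefore
$$M(\lambda_j)\psi_j=0,\qquad \phi_jM(\lambda_j)=0,\qquad \phi_jM'(\lambda_j)\psi_j=1.$$
The rows $u_i=\phi_iM(t)/(t-\lambda_i)$ thus satisfy $u_i(\lambda_j)\psi_j=\delta_{ij}$. In particular $D(\psi)\ne0$, and
$$w_{ij}(t)=\frac{\phi_iM(t)\psi_j}{(t-\lambda_i)(t-\lambda_j)}. \tag{7}$$

The function we want to compute is
$$\mathcal P_\gamma(e)=f_\gamma(\psi)/D(\psi).$$
It does not change when the $\psi_j$ are rescaled or transformed by a common invertible matrix. The same is true of each product (4). So these objects depend only on the conjugacy class of $M$.

Let $\epsilon=e^{2\pi i/N}$, $\sigma(t,s)=(t,\epsilon s)$ and $\hat\gamma=\sum_{k=0}^{N-1}\epsilon^k\sigma^k\gamma$. By (5) and (7),
$$w_{ij}\,dt=-\sum_{P\mapsto t}s(P)S(Q_i,P)S(P,Q_j),$$
and hence
$$G^a_{ij}=-\int_{\hat\gamma_a}S(Q_i,P)S(P,Q_j). \tag{8}$$
Substituting into (3) and summing over $\tau\alpha^{-1}$ and $\alpha$ separately, we obtain
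$$\mathcal P_\gamma(e)=(-1)^LK\int_{\hat\gamma_1}\!\!\cdots\!\int_{\hat\gamma_L}\det\bigl[S(Q_b,P_a)\bigr]\ \operatorname{per}\bigl[S(P_a,Q_b)\bigr]. \tag{9}$$
Here per is the permanent, and $P_a$ runs over $\hat\gamma_a$.

## 3. Borchardt's identity on a Riemann surface

Borchardt's identity [7] states that
$$\det\frac1{x_a-y_b}\ \operatorname{per}\frac1{x_a-y_b}=\det\frac1{(x_a-y_b)^2}.$$
If it remained true for Szegő kernels, (9) would give (1). We now find what it becomes in positive genus. We use the notation
$$\partial_P=\sum_i\omega_i(P)\frac{\partial}{\partial e_i},\qquad B_e(P,Q)=B(P,Q)+\partial_P\partial_Q\log\theta(e),$$
where $B$ is the normalized bidifferential of the second kind.

**Theorem 2.** *Let $P_1,\dots,P_k,Q_1,\dots,Q_k$ be distinct points of any compact Riemann surface. Then*
$$(-1)^k\det\bigl[S(Q_b,P_a)\bigr]\operatorname{per}\bigl[S(P_a,Q_b)\bigr]=\det\bigl[B_e(P_a,Q_b)\bigr]+\sum_{a=1}^k\partial_{P_a}Y_a, \tag{10}$$
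*with $Y_a$ given by (11) below. Each $Y_a$ is an abelian function of $e$ with poles only on $\Theta$. It does not depend on $P_a$, and it is a meromorphic differential in each of the other points.*

*Proof.* Take anticommuting variables $\eta_1,\dots,\eta_k$ and put
$$\Gamma_{ij}=-\sum_a\eta_a\,S(Q_i,P_a)S(P_a,Q_j),\qquad S_{ij}=S(Q_i,Q_j),$$
$$\delta=\sum_a\eta_a\partial_{P_a},\qquad \nu_i=\sum_a\eta_a\,\omega_{Q_i-Q_1}(P_a).$$
Fay's identities (A1) and (A2) read
$$\Gamma_{ii}=\sum_a\eta_aB(P_a,Q_i)+\delta\,\partial_{Q_i}\log\theta,\qquad \Gamma_{ij}=(\delta+\nu_i-\nu_j)S_{ij}\quad(i\ne j).$$
The $\nu_i$ do not depend on $e$, so $(\delta+\nu_i-\nu_j)^2=0$. Thus $(\delta+\nu_i-\nu_j)\Gamma_{ij}=0$ for all $i,j$.

The left side of (10) is the coefficient of $\eta_1\cdots\eta_k$ in
$$\sum_{\tau\in S_k}\operatorname{sgn}(\tau)\,\Gamma_{\tau(1),1}\cdots\Gamma_{\tau(k),k}.$$
The term $\tau=1$ gives $\det[B_e(P_a,Q_b)]$. For $\tau\ne1$, let $b$ be the least index moved by $\tau$. Replace the $b$-th factor by $S_{\tau(b),b}$ and put
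$$Z_\tau=(-1)^{b-1}\,\Gamma_{\tau(1),1}\cdots S_{\tau(b),b}\cdots\Gamma_{\tau(k),k}.$$
Since $\sum_i(\nu_{\tau(i)}-\nu_i)=0$, the Leibniz rule gives
$$\delta Z_\tau=\Gamma_{\tau(1),1}\cdots\Gamma_{\tau(k),k}.$$
So (10) holds with $Y_a$ defined by
$$\sum_{\tau\ne1}\operatorname{sgn}(\tau)Z_\tau=\sum_a(-1)^{a-1}Y_a\,\prod_{a'\ne a}\eta_{a'}, \tag{11}$$
where the last product is in increasing order.

In each monomial of $Y_a$, every point other than $P_a$ occurs once as the first argument of $S$ and once as the second. All multipliers therefore cancel, both in the points and in $e$. ∎

In genus zero $\partial_P=0$, and we recover Borchardt's identity.

Now integrate (10), with $k=L$, over $\hat\gamma_1\times\dots\times\hat\gamma_L$. Integration in $P_a$ turns $\partial_{P_a}$ into the constant vector field
$$\partial_{\hat\gamma_a}=\sum_i\Bigl(\int_{\hat\gamma_a}\omega_i\Bigr)\frac\partial{\partial e_i}.$$
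Let $\mathcal Y_a$ be the integral of $Y_a$ over the remaining cycles. Then (9) gives the general formula.

**Theorem 3.** *For all $N,m\ge2$, all cycles $\gamma_a$ and all $e\notin\Theta$,*
$$\mathcal P_\gamma(e)=K\det\Bigl[\int_{\hat\gamma_a}B(\cdot,Q_b)+\partial_{\hat\gamma_a}\partial_{Q_b}\log\theta(e)\Bigr]_{a,b\le L}+K\sum_{a=1}^L\partial_{\hat\gamma_a}\mathcal Y_a(e). \tag{12}$$
*The $\mathcal Y_a$ are holomorphic on $J\setminus\Theta$. In particular, $\mathcal P_\gamma$ and the determinant term, multiplied by $de_1\wedge\dots\wedge de_g$, have the same integral over every $g$-cycle in $J\setminus\Theta$.*

The last sum in (12) is the contribution of the permutations $\tau\neq1$ to (3). By the proof of Proposition 1, it vanishes wherever the $\psi_j$ are coordinate vectors in some basis. The theta formulae of [1,3] are evaluated at such points, so they cannot detect it.

## 4. The hyperelliptic measure and the Lefschetz embedding

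Now let $N=2$, so that $L=g$ and $m=g+1$. We first match the notation of [2].

The matrix $M$ is traceless and $M^{-1}=M/p$. The residues in (6) are therefore nilpotent, and we can write
$$\psi_j\phi_j=M(\lambda_j)/p'(\lambda_j)=\chi_j\bar\chi_j,\qquad \bar\chi=(\chi^2,-\chi^1).$$
The $\chi_j$ are the vectors defined in [2, §2]. Their components are the theta quotients in [2, (6)] at $e=2x$, up to constant factors. We let the last equation fix those factors, including their signs.

Since $M^{-1}=\operatorname{diag}(1,-1)\,t^{-m}+\cdots$, the block matrix $\bigl[\sum_j\lambda_j^{k+l}\chi_j\bar\chi_j\bigr]_{0\le k,l<m}$ has determinant $\pm1$. This determinant also equals $\pm D(\chi)^2$. Thus the left side of (1) is $\mathcal P_\gamma(2x)$ for $\gamma_a=b_a$, up to a fourth root of unity.

More generally, let
$$\gamma_a=\sum_i(\mathcal D_{ai}a_i+\mathcal C_{ai}b_i),\qquad a=1,\dots,g,$$
be any half-basis, that is, independent cycles with zero mutual intersections. Their period matrix is invertible, so $e=\sum_ay_a\int_{\gamma_a}\omega$ defines coordinates $y_a$. Write $dy=dy_1\wedge\dots\wedge dy_g$, and put
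$$H_\gamma(e)=\det\bigl[(\mathcal D+\mathcal C\Omega)\,(\partial_i\partial_j\log\theta)+2\pi i\,\mathcal C\bigr],$$
$$K_0=\frac{4^g\Delta^{-3/4}}{\det A},\qquad A_{ik}=\int_{a_i}\frac{t^{g-k}dt}s .$$
For the $b$-cycles, $H_\gamma$ is the determinant in (1). Finally, introduce the symmetric $g\times g$ matrix
$$X_{ij}=\frac{\bar\chi_i\chi_j}{\lambda_i-\lambda_j}\quad(i\ne j),\qquad X_{ii}=\partial_{Q_i}\log\theta+\sum_ay_a\int_{\gamma_a}B(\cdot,Q_i).$$

**Theorem 4.** *For every hyperelliptic curve and every half-basis the following hold.*

1. *We have*
$$\mathcal P_\gamma\,dy=2^gK\sum_{\tau\in S_g}\operatorname{sgn}(\tau)\,dX_{\tau(1),1}\wedge\dots\wedge dX_{\tau(g),g}. \tag{13}$$
*The term $\tau=1$ equals $K_0H_\gamma\,dy$.*
2. *If $g\le2$, then $\mathcal P_\gamma=K_0H_\gamma$.*
3. *At a general point of $\Theta$, the ratio $\mathcal P_\gamma/(K_0H_\gamma)$ has the limit $g!/2^{g-1}$. For $g\ge3$ this ratio is not constant, so (1) fails for every value of* Const.
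4. *The form $(\mathcal P_\gamma-K_0H_\gamma)\,dy$ is exact on $J\setminus\Theta$. If the $\lambda_j$ are real and $\Omega$ is purely imaginary, as in [2], then*
$$\int_{\mathbb R^g/\mathbb Z^g}\mathcal P_\gamma\,de=K_0\int_{\mathbb R^g/\mathbb Z^g}H_\gamma\,de=K_0\,(2\pi i)^g\det\mathcal C .$$

*Proof of 1 and 2.* The involution $\sigma$ acts as $-1$ on homology. So $\int_{\hat\gamma}=2\int_\gamma$ on differentials without residues. By (8) and (A1), $G^a_{ii}=2\,\partial X_{ii}/\partial y_a$.

Write $\psi_j=k_j\chi_j$ and $\phi_j=k_j^{-1}\bar\chi_j$. By (5), $S_{ij}=(k_j/k_i)X_{ij}$ for $i\ne j$. Then (8) and (A2) give
$$\frac{k_i}{k_j}\,G^a_{ij}=2\,\frac{\partial X_{ij}}{\partial y_a}+(\rho_i-\rho_j)X_{ij}$$
for certain functions $\rho_i$. The left side is symmetric in $i,j$ by (7), because $\bar\chi_iM\chi_j=\bar\chi_jM\chi_i$ for traceless $M$. The last term is antisymmetric, so it vanishes. The factors $k_j/k_i$ cancel in (3), and we obtain (13).

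By the periods of $B$, the term $\tau=1$ is $2^gKH_\gamma\det[\omega_i(Q_b)]\,dy$. From $dt/s=2\,ds/p'(t)$ we get
$$\det[\omega_i(Q_b)]=\frac{2^g\prod_{a<b\le g}(\lambda_a-\lambda_b)}{\det A\ \prod_{b\le g}p'(\lambda_b)},$$
which gives the constant $K_0$.

For $g=1$ there is no other term. For $g=2$ the other term is a multiple of $dX_{21}\wedge dX_{12}=0$.

*Proof of 3.* Put $\theta_i=\partial_{Q_i}\theta$ for $i\le g$. Since $\det[\omega_i(Q_b)]\ne0$, the map $(\theta_1:\dots:\theta_g)$ is the Gauss map of $\Theta$, which is dominant. We work near a smooth point of $\Theta$ where no $\theta_i$ vanishes and this map is a local isomorphism.

For distinct $i,j,k$, identities (A1) and (A2) give
$$X_{ij}^2=S_{ij}S_{ji}=\frac{\theta_i\theta_j}{\theta^2}+O(\theta^{-1}),$$
$$X_{ij}X_{jk}X_{ki}=S_{ij}S_{jk}S_{ki}=\frac{\theta_i\theta_j\theta_k}{\theta^3}+O(\theta^{-2}).$$
By the first relation, $\theta X_{ij}$ extends holomorphically across $\Theta$. Choose square roots $z_i=\sqrt{\theta_i}$ so that $\theta X_{1j}=z_1z_j$ on $\Theta$. The second relation and the definition of $X_{ii}$ then show that, for all $i,j$,
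$$X_{ij}=\frac{z_iz_j}{\theta}+\text{holomorphic}.$$
With $\ell_i=\frac12\,d\log(\theta_i/\theta)$ this becomes
$$dX_{ij}=\frac{z_iz_j}\theta\,(\ell_i+\ell_j)+\text{holomorphic}.$$

A product of $g$ such forms contains $d\theta$ at most once. So, up to poles of order at most $g$,
$$dX_{\tau(1),1}\wedge\dots\wedge dX_{\tau(g),g}\equiv\det(1+T_\tau)\,\frac{\theta_1\cdots\theta_g}{\theta^g}\,\ell_1\wedge\dots\wedge\ell_g ,$$
where $T_\tau$ is the permutation matrix. The form
$$\ell_1\wedge\dots\wedge\ell_g=2^{-g}\,d\log(\theta_1/\theta)\wedge\bigwedge_{i\ge2}d\log(\theta_i/\theta_1)$$
has a simple pole with nonzero residue, by our choice of point.

A cycle of length $l$ contributes the factor $1-(-1)^l$ to $\det(1+T_\tau)$. Only permutations whose cycles all have odd length survive, and these are even. The exponential formula gives
$$\sum_\tau\operatorname{sgn}(\tau)\det(1+T_\tau)=g!\,[x^g]\exp\sum_{l\text{ odd}}\frac{2x^l}l=g!\,[x^g]\,\frac{1+x}{1-x}=2\,g!\,.$$
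The term $\tau=1$ alone contributes $2^g$. Hence both $\mathcal P_\gamma$ and $H_\gamma$ have poles of order exactly $g+1$, and the ratio tends to $g!/2^{g-1}$. This exceeds 1 for $g\ge3$.

It remains to find a point where the ratio is 1. Since $\mathcal P_\gamma\not\equiv0$, some component $f_\Lambda$ is nonzero. By item 4 of the Appendix, the matrix $\begin{pmatrix}0&p_2\\p_1&0\end{pmatrix}$ built from this $\Lambda$ corresponds to a point of $J\setminus\Theta$. Its kernel vectors are $v_{r(j)}$. At this point $\mathcal P_\gamma\neq0$ and only $\tau=1$ contributes, so the ratio equals 1.

*Proof of 4.* Exactness follows from Theorem 3. If $\Omega$ is purely imaginary, Poisson summation writes $\theta$ on $\mathbb R^g$ as a sum of Gaussians. So the real torus avoids $\Theta$. On this torus,
$$H_\gamma\,de=\bigwedge_a\Bigl(2\pi i\sum_k\mathcal C_{ak}\,de_k+d\varphi_a\Bigr),$$
where $\varphi_a=\sum_k(\mathcal D+\mathcal C\Omega)_{ak}\,\partial_k\log\theta$ is periodic. Stokes' theorem gives the stated value. ∎

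The first correction appears in genus 3, where the sum in (13) is
$$dX_{11}\wedge dX_{22}\wedge dX_{33}+2\,dX_{12}\wedge dX_{23}\wedge dX_{13}.$$
By analyticity, the failure of (1) is already present on the real torus.

Formula (13) has a simple reading in the terms of [2, §3]. Adjoin the covectors $\xi_1,\dots,\xi_g$ used there, and form the matrix of 2-forms $F_{ij}=dX_{ij}\wedge\xi_j$. For the $b$-cycles, $\operatorname{tr}F$ is the 2-form that Smirnov obtained from the Lefschetz map, up to constant linear changes of the $dx_i$ and the $\xi_j$. His measure is $(\operatorname{tr}F)^g/g!$. The measure given by the form factors is $\det F$, and the two differ by an exact form. This resembles Mattuck's formula $c_k=\pm\theta^k/k!$ for the Chern classes of Picard bundles [8]. We do not decide here whether $\det F$ has constant sign on the real torus when $g\ge3$.

## 5. When the total derivative vanishes

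We return to general $N$.

**Theorem 5.** *The last sum in (12) vanishes for all $e$ and all choices of cycles if and only if $m=2$ or $(N,m)=(2,3)$.*

*Proof.* If $m=2$, the $w_{ij}$ with $i\ne j$ are constants. Every $\tau\ne1$ moves at least two indices, so (4) vanishes. If $(N,m)=(2,3)$, then $w_{12}$ and $w_{21}$ are proportional by the symmetry used in Section 4. The case $N=2$, $m\ge4$ is covered by Theorem 4.

Let $N,m\ge3$. We first reduce the problem to two polynomials. The differential $w_{bb}\,dt/s$ has a single pole, at $Q_b$, with principal part $N\,ds/s^2$. Its cup product with the holomorphic differential $t^kdt/s^{N-1}$, $0\le k<L$, is a fixed nonzero multiple of $\lambda_b^k/p'(\lambda_b)$. So the classes of $w_{bb}\,dt/s$, $b\le L$, are independent modulo holomorphic differentials.

For $i\ne j$ the differential $w_{ij}\,dt/s$ is holomorphic. Consequently, products (4) with different sets of moved indices lie in different direct summands of $\bigwedge^LH^1(\Sigma)$. The transposition $(12)$ is alone in its summand. It is therefore enough to find a Lax matrix for which $w_{12}$ and $w_{21}$ are linearly independent. By item 4 of the Appendix, any matrix of degree $m$ with characteristic polynomial $s^N-p$ may be used.

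Choose $\Lambda$ with $1\in\Lambda_1$ and $2\in\Lambda_2$. Define $M_0v_r=p_rv_{r+1}$, with indices modulo $N$. For this matrix,
$$\psi_j=v_{r(j)},\qquad \phi_j=v_{r(j)+1}^{\,T}/p'_{r(j)}(\lambda_j),\qquad w_{12}=w_{21}=0.$$
For $p(\zeta)\neq0$, consider the isospectral flow
$$\dot M=\frac{[Z,M(t)]}{t-\zeta},\qquad Z=M(\zeta)^k .$$
Along it we may take $\dot\psi_j=Z\psi_j/(\lambda_j-\zeta)$ and $\dot\phi_j=-\phi_jZ/(\lambda_j-\zeta)$. Then (7) gives
$$\dot w_{ij}=\frac1{t-\zeta}\left[\frac{\phi_iZM(t)\psi_j}{(\zeta-\lambda_i)(t-\lambda_j)}-\frac{\phi_iM(t)Z\psi_j}{(t-\lambda_i)(\zeta-\lambda_j)}\right].$$
At $M_0$, the flow with $k=1$ has $\dot w_{12}=0$, and the flow with $k=N-1$ has $\dot w_{21}=0$. This is where $N\ge3$ is used. In each case the other derivative is a nonzero multiple of
$$\beta(t,\zeta)=\frac{q_1(t)q_2(\zeta)-q_2(t)q_1(\zeta)}{t-\zeta},\qquad q_i=\frac{p_i}{t-\lambda_i}.$$

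This is the Bezoutian of two coprime polynomials of degree $m-1$, so it has rank $m-1\ge2$. Choose $\zeta_1,\zeta_2$ with $\beta(\cdot,\zeta_1)$ and $\beta(\cdot,\zeta_2)$ independent. Follow the sum of the flows $(k,\zeta)=(1,\zeta_1)$ and $(N-1,\zeta_2)$ from $M_0$. For small nonzero time, $w_{12}$ and $w_{21}$ are independent. ∎

## Appendix

1. *Theta function and kernels* [9]. The holomorphic differentials are normalized by $\int_{a_i}\omega_j=\delta_{ij}$, with $\Omega_{ij}=\int_{b_i}\omega_j$, and
$$\theta(e)=\sum_{k\in\mathbb Z^g}\exp(\pi i\,k^T\Omega k+2\pi i\,k^Te).$$
The prime form satisfies $E(X,Y)\sim(x-y)/\sqrt{dx\,dy}$ in a local parameter. We write $X-Y$ for $\int_Y^X\omega$, with the points lifted to the universal cover, and put
$$S(X,Y)=\frac{\theta(e+X-Y)}{\theta(e)E(X,Y)},$$
$$B(P,Q)=d_Pd_Q\log E(P,Q),\qquad \omega_{X-Y}(P)=d_P\log\frac{E(P,X)}{E(P,Y)} .$$
Then $\int_{a_i}B(\cdot,Q)=0$ and $\int_{b_i}B(\cdot,Q)=2\pi i\,\omega_i(Q)$. The product $S(X,P)S(P,Y)$ is a single-valued differential in $P$.

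2. *Two identities of Fay* [9, Corollary 2.12 and Proposition 2.10]. On any compact Riemann surface,
$$-S(Q,P)S(P,Q)=B(P,Q)+\partial_P\partial_Q\log\theta(e), \tag{A1}$$
$$-S(X,P)S(P,Y)=\partial_PS(X,Y)+\omega_{X-Y}(P)\,S(X,Y). \tag{A2}$$

3. *Gauss map* [10, §4.4]. The theta divisor of a Jacobian is reduced and irreducible, and its Gauss map to $\mathbb P^{g-1}$ is dominant.

4. *Polynomial matrices* [11, §1]. For a smooth spectral curve, the eigenvector line bundle identifies the conjugacy classes of polynomial matrices with that curve with $J\setminus\Theta$. In our setting, every matrix of degree $m$ with characteristic polynomial $s^N-p(t)$ is conjugate to the matrix $M$ of Section 2 for some $e\notin\Theta$.
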